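\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\clconv}{cl\,conv}

\title{An Optimal Algorithm for Convex Quadratic Optimization\\ with Indicators over Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimization of a convex quadratic function of $n$ variables with indicators. When the support graph of the Hessian $Q$ is a path or a tree, the best known worst-case running time is $\cO(n^2)$. We give an algorithm that uses $\cO(n\log n)$ arithmetic operations and $\cO(n)$ memory on every forest. It accepts singular $Q$, bounds on the variables, and nonconvex piecewise quadratic penalties. The running time is optimal: for every fixed positive definite $Q$ supported on a tree, and in particular on a path, algebraic computation trees need $\Omega(n\log n)$ operations. We also show that, if the continuous variables are nonnegative and $Q$ is a Stieltjes matrix with an arbitrary support graph, then one semidefinite constraint of order $2n$ and $\cO(n^2)$ linear constraints describe the closed convex hull of the epigraph.
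\end{abstract}

\section{Introduction}

Let $Q\in\R^{n\times n}$ be symmetric positive semidefinite and let $a,c\in\R^n$. This paper concerns the problem
\begin{subequations}\label{eq:miqo}
\begin{align}
\min_{x\in\R^n,\;z\in\{0,1\}^n}\;& a^\top z+c^\top x+\tfrac12x^\top Qx\\
\text{s.t.}\;& x_i(1-z_i)=0,\qquad i=1,\dots,n.
\end{align}
\end{subequations}
Its difficulty depends on the \emph{support graph} $\cG$ of $Q$, in which distinct vertices $i,j\in\{1,\dots,n\}$ are adjacent when $Q_{ij}\ne0$.

\subsection{Motivation: Sparse signals on graphs}

To estimate a sparse and smooth signal from observations $y$ at the vertices of a graph with edge set $E$, one minimizes
\begin{equation}\label{eq:gmrf}
\sum_{i=1}^n\frac{(y_i-x_i)^2}{\sigma_i^2}+\sum_{(i,j)\in E}\frac{(x_i-x_j)^2}{d_{ij}}+a^\top z
\end{equation}
under the constraints of \eqref{eq:miqo}, where $\sigma_i,d_{ij}>0$. Time series lead to paths, hidden Markov models with outliers lead to trees \cite{BFGK24}, and images lead to grids. Paths also arise as the subproblems in each iteration of the decomposition method of \cite{LFGK} for general sparse graphs. Since $n$ is the length of the signal, a running time quadratic in $n$ is a real limitation.

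\subsection{Background}

Liu, Fattahi, G\'omez and K\"u\c{c}\"ukyavuz \cite{LFGK} solve \eqref{eq:miqo} in $\cO(n^2)$ time and $\cO(n)$ memory when $Q\succ0$ and $\cG$ is a path. They also give an extended formulation of the corresponding convex hull with $\cO(n^2)$ variables. Bhathena, Fattahi, G\'omez and K\"u\c{c}\"ukyavuz \cite{BFGK24} reach all trees, in $\cO(n^2)$ time and memory, by propagating conjugates of piecewise quadratic value functions. They later obtain linear time under additional margin and volume growth assumptions \cite{BFGK26}. Del Pia and Khajavirad \cite{DK} use a related recursion to solve nonconvex box-constrained quadratic programs on forests with $\cO(n^2)$ operations. To our knowledge, no subquadratic worst-case bound is known for either problem, even on paths. Both problems are NP-hard at treewidth two; see \cite{DK}, and \cite{FG} with the reference given there.

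Convex hulls for tree-structured and other special matrices are derived from decision diagrams in \cite{CFHGL}. A separate line of work concerns \emph{Stieltjes} matrices, that is, positive definite matrices with nonpositive off-diagonal entries, such as the Hessian of \eqref{eq:gmrf}. For these, the problem reduces to submodular minimization \cite{AG,HGP}. Convex hulls with nonnegative variables are known for $n=2$ \cite{AB,AG,HGA}. For general $n$, the relaxation of \cite{LAGK} is exact when the entries of $c$ have a common sign, but it has exponentially many inequalities.

\subsection{Contributions and outline}

In Section~\ref{sec:tree} we solve \eqref{eq:miqo} on forests in $\cO(n\log n)$ time and $\cO(n)$ memory (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). This improves the $\cO(n^2)$ bounds of \cite{LFGK}, \cite{BFGK24} and \cite{DK}. The recursion we evaluate, and the fact that its value functions have linearly many pieces, come from \cite{BFGK24,DK}. Balanced trees with deferred updates are a standard tool for \emph{convex} value functions; see, for example, \cite{TL}. The obstacle in the nonconvex case is that conjugation deletes pieces, and these must be found without inspecting the others. We attach to every three consecutive pieces a \emph{threshold}, which plays the role of a failure time in a kinetic data structure \cite{BGH}. The key fact is that the operations of the recursion preserve the order of the thresholds (Lemma~\ref{lem:threshold}).

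In Section~\ref{sec:hull} we give a compact description of the convex hull for every Stieltjes matrix when $x\ge0$ (Theorem~\ref{thm:hull}). It places no restriction on the graph. Because of the sign constraint, it complements the formulation of \cite{LFGK} and does not contain it. In Section~\ref{sec:lower} we prove that $\Omega(n\log n)$ operations are necessary for every tree and every positive definite matrix supported on it (Theorem~\ref{thm:lower}). The paper is theoretical, and we make no claim about constant factors or floating-point behavior.

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$, and $Q_S$ for the principal submatrix of $Q$ indexed by $S$. A \emph{quadratic} is a univariate polynomial $q$ of degree at most two, and $q''$ is its \emph{curvature}. For $g:\R\to\R\cup\{+\infty\}$, the \emph{transform}
\[
\cL g(s)=\inf_{x\in\R}\{g(x)-sx\}
\]
is the negative of the Fenchel conjugate. If $q(x)=\frac12Ax^2+Bx+C$ with $A>0$, then
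\begin{equation}\label{eq:Lq}
\cL q(s)=C-\frac{(s-B)^2}{2A}.
\end{equation}
Matrix $Q$ is given by its nonzero entries. Comparisons and the operations $+,-,\times,\div$ on real numbers take unit time, and a number takes unit memory.

\section{Tree Graphs}\label{sec:tree}

We treat the more general problem
\begin{equation}\label{eq:general}
\min_{x\in\R^n}\;\tfrac12x^\top Qx+c^\top x+\sum_{i=1}^n\varphi_i(x_i),
\end{equation}
where $Q\succeq0$. Each $\varphi_i:\R\to\R\cup\{+\infty\}$ is lower semicontinuous, bounded below, and finite somewhere. It is given by a sorted list of $k_i\ge0$ \emph{knots}, its values at the knots, and a quadratic or the value $+\infty$ on each of the $k_i+1$ remaining open intervals, called \emph{cells}. The size of the instance is $K=\sum_i(k_i+1)$.

\begin{theorem}\label{thm:main}
If $\cG$ is a forest, then one can find an optimal solution of \eqref{eq:general}, or determine that the problem is unbounded, in $\cO(K\log K)$ time and $\cO(K)$ memory.
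\end{theorem}

\begin{corollary}\label{cor:main}
If $\cG$ is a forest, the following problems can be solved in $\cO(n\log n)$ time and $\cO(n)$ memory:
\begin{enumerate}
\item[(i)] problem \eqref{eq:miqo}, with or without bounds $l_iz_i\le x_i\le u_iz_i$;
\item[(ii)] $\min\{\frac12x^\top Qx+c^\top x:x\in[0,1]^n\}$, for an arbitrary symmetric $Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $\varphi_i(x_i)$ be the least value of $a_iz_i$ over the $z_i$ that are feasible with $x_i$. For (ii), replace $Q$ by a diagonally dominant matrix $Q+\beta I\succeq0$, and let $\varphi_i(x)=-\beta x^2/2$ on $[0,1]$ and $+\infty$ elsewhere. In both cases $K\le4n$.
\end{proof}

\subsection{A dynamic programming formulation}

We may assume that $\cG$ is a tree. Choose a root $\rho$, let $T_v$ be the vertex set of the subtree rooted at $v$, and let $K_v=\sum_{u\in T_v}(k_u+1)$. After rescaling the variables by nonzero factors, from the root downward, we may assume that $Q_{uv}=-1$ on every edge. Define
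\begin{equation}\label{eq:dp}
G_v(x)=\tfrac12Q_{vv}x^2+c_vx+\sum_{w\text{ child of }v}\mu_w(x),\qquad g_v=G_v+\varphi_v,\qquad \mu_v=\cL g_v.
\end{equation}
By induction, $g_v(x)$ is the optimal value of the subproblem on $T_v$ with $x_v=x$. Hence the optimal value of \eqref{eq:general} is $\inf g_\rho$.

For $v\ne\rho$ we have $Q_{T_v}\succ0$. Indeed, suppose $y\neq0$ is supported on $T_v$ and $y^\top Qy=0$. Then $|y|^\top Q|y|\le0$, so $Q|y|=0$. But some vertex $i$ outside the support of $y$ is adjacent to that support, and $(Q|y|)_i<0$. It follows that, for $v\ne\rho$, function $g_v$ is bounded below by a strictly convex quadratic. Therefore $\mu_v$ is finite and concave, hence continuous. Each $g_v$ is lower semicontinuous, so the infimum defining $\mu_v$ is attained.

We represent these functions by their pieces alone, without breakpoints.

\begin{definition}[Chain]
A \emph{junction} of an ordered pair $(p,q)$ of distinct quadratics is a point $r$ with $p(r)=q(r)$ and $p'(r)\ge q'(r)$. A pair has at most one junction. A \emph{chain} is a list $(q_1,\dots,q_\ell)$ of quadratics, called \emph{pieces}, whose consecutive pairs are distinct and have junctions $r_1<\dots<r_{\ell-1}$. It represents the function $f$ that equals $q_i$ between $r_{i-1}$ and $r_i$, where $r_0=-\infty$ and $r_\ell=+\infty$. We write $|f|=\ell$.
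\end{definition}

A continuous piecewise quadratic function $f$ on $\R$ has a chain exactly when $f'(x-)\ge f'(x+)$ for all $x$, and the chain is then unique. This class contains the concave piecewise quadratic functions and is closed under addition. A contiguous sublist of a chain is a chain. To \emph{cut} a chain at a point $x$ is to split it into the pieces used to the left of $x$ and those used to the right. A piece used on both sides is duplicated.

Fix $v\ne\rho$ and suppose that $G_v$ has a chain. Cut it at the knots of $\varphi_v$, discard the parts in cells where $\varphi_v=+\infty$, and add to each other part the quadratic of its cell. Each resulting piece describes $g_v$ on an open interval bounded by consecutive junctions or knots (or unbounded). We call this interval, with its quadratic, an \emph{arc}. An arc \emph{survives} if it contains a minimizer of $g_v(x)-sx$ for infinitely many $s$. Part (i) of the next lemma adapts the counting arguments of \cite{BFGK24,DK}. It shows inductively that all $G_v$, and all $\mu_v$ with $v\ne\rho$, have chains.

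\begin{lemma}\label{lem:survive}
\begin{enumerate}
\item[(i)] Function $\mu_v$ has a chain. Each piece is either $\cL q$ for the strictly convex quadratic $q$ of a surviving arc, or $s\mapsto g_v(t)-st$ for a knot $t$. Each arc or knot accounts for at most one piece.
\item[(ii)] If three consecutive arcs of one cell survive, with quadratics $p,q,u$, then $(\cL p,\cL q,\cL u)$ is a chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M(s)\ne\emptyset$ be the set of minimizers of $g_v(x)-sx$. If $s<s'$, $x\in M(s)$ and $x'\in M(s')$, then adding the two optimality inequalities gives $x\le x'$. If $x\in M(s)$ lies in a cell, then $g_v'(x-)\le s\le g_v'(x+)\le g_v'(x-)$, so $g_v'(x)=s$. In particular, a junction inside a cell is a minimizer for at most one $s$.

For an arc or knot $I$, let $S(I)$ be the set of $s$ such that $M(s)$ meets $I$. By the previous paragraph, the sets $S(I)$ are intervals, they are ordered as the arcs and knots are, and they cover all but finitely many points of $\R$. For a knot $t$ we have $\mu_v(s)=g_v(t)-st$ on $S(t)$. For a surviving arc $I$ with quadratic $q$, local minimality gives $q''\ge0$, and $q'$ takes infinitely many values. So $q''>0$ and $\mu_v=\cL q$ on $S(I)$. Since $\mu_v$ is concave, (i) follows.

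In (ii), the three intervals $S(I)$ have positive length. Only a junction separates consecutive arcs, so these intervals abut, at points $\sigma<\sigma'$. The transforms of distinct strictly convex quadratics are distinct. By continuity and concavity of $\mu_v$, the points $\sigma$ and $\sigma'$ are the junctions of $(\cL p,\cL q)$ and $(\cL q,\cL u)$.
\end{proof}

Let $d_v$ count the pieces discarded in infinite cells and the arcs that do not survive, with $d_\rho=0$. Form the sum in \eqref{eq:dp} one child at a time, and let $e_v$ count the occasions on which a junction is common to the two summands. Then
\[
|G_v|-1\le\sum_{w\text{ child of }v}(|\mu_w|-1)-e_v,\qquad |\mu_v|\le|G_v|+2k_v-d_v\quad(v\ne\rho).
\]
Summing over subtrees gives
\begin{equation}\label{eq:count}
|G_v|\le 2K_v,\qquad|\mu_v|\le2K_v\quad(v\ne\rho),\qquad\sum_v(d_v+e_v)\le2K.
\end{equation}
The total length of the chains can still be quadratic in $K$. Our aim is to compute $\mu_v$ from $G_v$ with $\cO(1+k_v+d_v)$ list operations, in the amortized sense.

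\subsection{Thresholds}

We first describe the transform of two consecutive pieces.

\begin{lemma}\label{lem:bridge}
Let $(p,q)$ have junction $r$ and curvatures $A,B>0$. Let $J=p'(r)-q'(r)\ge0$ and
\[
x^-=r-\frac{J}{A+\sqrt{AB}},\qquad x^+=r+\frac{J}{B+\sqrt{AB}}.
\]
Then the tangent to $p$ at $x^-$ equals the tangent to $q$ at $x^+$, and its slope $\sigma$ is the junction of $(\cL p,\cL q)$.
\end{lemma}

\begin{proof}
The slopes $p'(r)-J\sqrt A/(\sqrt A+\sqrt B)$ and $q'(r)+J\sqrt B/(\sqrt A+\sqrt B)$ are equal. At $r$, both tangents have the value $p(r)-J^2/\big(2(\sqrt A+\sqrt B)^2\big)$. Their common intercept is $\cL p(\sigma)=\cL q(\sigma)$, and $(\cL p)'(\sigma)=-x^-\ge-x^+=(\cL q)'(\sigma)$.
\end{proof}

The threshold of three pieces measures how much curvature can be removed from them before their transforms stop forming a chain.

\begin{definition}[Threshold]
For $\kappa<q''$, let $q^\kappa=\cL(q-\frac{\kappa}{2}x^2)$. For a chain $\tau=(p,q,u)$, let
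\[
\Theta(\tau)=\big\{\kappa<\min\{p'',q'',u''\}:\ (p^\kappa,q^\kappa,u^\kappa)\text{ is a chain}\big\},\qquad\theta(\tau)=\sup\Theta(\tau).
\]
In a chain $(q_1,\dots,q_\ell)$, the \emph{threshold} of piece $q_i$, for $1<i<\ell$, is $\theta(q_{i-1},q_i,q_{i+1})$.
\end{definition}

\begin{lemma}\label{lem:threshold}
Let $\tau=(p,q,u)$ be a chain.
\begin{enumerate}
\item[(i)] The number $\theta(\tau)$ is finite and $\Theta(\tau)=(-\infty,\theta(\tau))$.
\item[(ii)] For every quadratic $h$, we have $\theta(p+h,q+h,u+h)=\theta(\tau)+h''$.
\item[(iii)] If $\theta(\tau)>0$, then $\cL\tau=(\cL p,\cL q,\cL u)$ is a chain and $\theta(\cL\tau)=-1/\theta(\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A,B,C$ be the curvatures, $r_1<r_2$ the junctions, and $J_1,J_2\ge0$ the drops in slope at the junctions. Adding a common quadratic changes none of $r_1,r_2,J_1,J_2$. Let $\kappa<\min\{A,B,C\}$. By Lemma~\ref{lem:bridge}, the junctions of $(p^\kappa,q^\kappa)$ and $(q^\kappa,u^\kappa)$ are the slopes of the strictly convex function $q-\frac\kappa2x^2$ at the point $x^+$ of the first pair and at the point $x^-$ of the second. Hence $\kappa\in\Theta(\tau)$ exactly when the first of these points is smaller than the second, that is,
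\begin{equation}\label{eq:threshold}
\frac{J_1}{B-\kappa+\sqrt{(A-\kappa)(B-\kappa)}}+\frac{J_2}{B-\kappa+\sqrt{(C-\kappa)(B-\kappa)}}<r_2-r_1.
\end{equation}
The left side is continuous and nondecreasing in $\kappa$, and it tends to $0$ as $\kappa\to-\infty$. This proves (i). Adding $h$ shifts $A,B,C$ by $h''$, which proves (ii).

In (iii), $\cL\tau$ is a chain because $0\in\Theta(\tau)$. Its curvatures are $-1/A$, $-1/B$ and $-1/C$, so every element of $\Theta(\cL\tau)$ has the form $-1/\kappa$ with $0<\kappa<\min\{A,B,C\}$. For such $\kappa$,
\[
(\cL q)^{-1/\kappa}(y)=\inf_{x,s}\Big\{q(x)-s(x+y)+\frac{s^2}{2\kappa}\Big\}
=\inf_x\Big\{q(x)-\frac\kappa2(x+y)^2\Big\}=q^\kappa(\kappa y)-\frac\kappa2y^2,
\]
and likewise for $p$ and $u$. Being a chain is invariant under scaling the argument by $\kappa>0$ and under adding a common quadratic. Thus $-1/\kappa\in\Theta(\cL\tau)$ if and only if $\kappa\in\Theta(\tau)$.
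\end{proof}

\begin{example}
For $\eta<\frac12$, let $\tau=\big(\frac12(x+1)^2,\ \frac12x^2+\eta,\ \frac12(x-1)^2\big)$. Formula \eqref{eq:threshold} gives $\theta(\tau)=-2\eta/(1-2\eta)$. This is positive exactly when $\eta<0$, that is, when the middle parabola dips below the common tangent of the other two. In that case $\cL\tau=(s-\frac12s^2,\ \eta-\frac12s^2,\ -s-\frac12s^2)$ has threshold $(1-2\eta)/(2\eta)$.\qed
\end{example}

A run of pieces with positive thresholds can be transformed piece by piece.

\begin{lemma}\label{lem:run}
Let $f$ have chain $(q_1,\dots,q_\ell)$, and suppose that $q_j,\dots,q_k$ have positive thresholds, where $1<j\le k<\ell$. Let $\bar f$ equal $f$ on $[r_{j-1},r_k]$ and $+\infty$ elsewhere. Then the chain of $\cL\bar f$ is
\[
\big(f(r_{j-1})-sr_{j-1},\ \cL q_j,\ \dots,\ \cL q_k,\ f(r_k)-sr_k\big).
\]
\end{lemma}

\begin{proof}
The pieces $q_{j-1},\dots,q_{k+1}$ are strictly convex. Let $x_i^\pm$ be the points of Lemma~\ref{lem:bridge} for $(q_i,q_{i+1})$. By \eqref{eq:threshold} with $\kappa=0$, we have $r_{i-1}\le x_{i-1}^+<x_i^-\le r_i$ for $j\le i\le k$. For $j\le i<k$, replace $\bar f$ on $[x_i^-,x_i^+]$ by the common tangent. The resulting function $H\le\bar f$ has a continuous nondecreasing derivative on $[r_{j-1},r_k]$, so it is convex. On each replaced interval $H$ is affine and agrees with $\bar f$ at the endpoints, so $\cL H=\cL\bar f$. As $s$ increases, the minimizer of $H(x)-sx$ first stays at $r_{j-1}$, then traverses a nondegenerate portion of each of $q_j,\dots,q_k$, and finally stays at $r_k$.
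\end{proof}

\begin{remark}\label{rem:tests}
Junctions and thresholds need never be computed. We represent them by the two or three pieces that define them. Each test used below, such as $\theta(\tau)\le\theta(\tau')$, is one of finitely many first-order formulas over the reals in the coefficients of a bounded number of quadratics. By Tarski's theorem \cite{Tarski}, such a formula is equivalent to a fixed Boolean combination of polynomial inequalities. It can therefore be decided in $\cO(1)$ time, without extracting roots.\qed
\end{remark}

\subsection{Algorithm}

Call an arc of $g_v$ \emph{critical} if it is the first or last in its cell, or if its threshold in the chain of that cell is nonpositive. The \emph{blocks} of $g_v$ are the knots with finite value, the critical arcs, and the maximal runs of noncritical arcs. Algorithm~\ref{alg:main} transforms each block as a whole.

\begin{algorithm}[ht]
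\caption{Problem \eqref{eq:general} on a tree}\label{alg:main}
\begin{algorithmic}[1]
\State Number the vertices in postorder, always visiting first a child $w$ with largest $K_w$.
\For{$v=1,\dots,n$}
\State Form $G_v$, adding the functions $\mu_w$ of the children in increasing order of $w$.\label{line:sum}
\If{$v\ne\rho$}
\State Form the arcs of $g_v$, find the critical ones, and split the lists into blocks.\label{line:blocks}
\State Transform each block.\label{line:transform}
\State Obtain $\mu_v$ as the minimum of these transforms, merging from left to right.\label{line:merge}
\EndIf
\EndFor
\State Minimize $g_\rho$, and recover the other variables as in Section~\ref{sec:recover}.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:ds}
Chains can be stored in linear memory so that the following bounds hold whenever the chains involved have at most $\ell\ge2$ pieces.
\begin{enumerate}
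\item[(a)] In $\cO(1)$ time one can add a quadratic to all pieces. If all pieces are strictly convex and all thresholds are positive, one can apply $\cL$ to all pieces in $\cO(1)$ time. The inverse of this operation also takes $\cO(1)$ time.
\item[(b)] In $\cO(\log\ell)$ time one can evaluate, split or cut a chain, or concatenate two lists that together form a chain. The pieces with nonpositive threshold can be listed in $\cO(\log\ell)$ time each.
\item[(c)] In $\cO(m\log(2+\ell/m))$ time one can cut a chain at $m$ sorted points, or concatenate $m$ lists into a chain, fusing equal pieces where they meet.
\end{enumerate}
\end{lemma}

\begin{proof}
Store the pieces, in order, at the leaves of an AVL tree. Each node has a \emph{summary} of the sublist below it: its length, its first two and last two pieces, and three consecutive pieces with least threshold, as far as these exist. At most two triples straddle the children of a node, so a summary is computed from those of the children in $\cO(1)$ time.

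Encode $\frac12Ax^2+Bx+C$ by the vector $(1,A,B,C,D)$ with $D=AC-B^2/2$, up to a nonzero factor. Adding $\frac12\alpha x^2+\beta x+\gamma$ is a linear map of this vector, since the new value of $D$ is $D+\gamma A-\beta B+\alpha C+\alpha\gamma-\beta^2/2$. By \eqref{eq:Lq}, $\cL$ is the linear map
\[
(e,A,B,C,D)\mapsto(A,-e,B,D,-C).
\]
Thus any composition of the operations in (a) is described by a $5\times5$ matrix. Each node holds one such matrix, which is still to be applied to its children.

By Lemmas~\ref{lem:bridge} and~\ref{lem:threshold}, the operations in (a) map chains to chains. They act on thresholds by a translation, or by $\theta\mapsto-1/\theta$ on numbers of one sign. These maps are increasing, so \emph{a triple with least threshold remains one}. To perform an operation, or a composition of them, on the sublist below a node, it therefore suffices to apply it to the pieces in the summary and to update the pending matrix. This proves (a).

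Before descending from a node or changing its children, we pass its matrix to its children in $\cO(1)$ time. The usual $\cO(\log\ell)$ procedures for splitting and joining AVL trees \cite[Section 6.2.3]{Knuth} then apply. A point is located by comparing it with the junction between the two children of the current node. Nonpositive thresholds are found by checking the straddling triples and entering only children whose least threshold is nonpositive. This proves (b).

For (c), cut at the median point and recurse on both sides. At depth $j$ there are at most $2^j$ lists, of total length at most $\ell+m$. By concavity of the logarithm, the cost is $\cO\big(\sum_{2^j\le m}2^j\log(2+(\ell+m)/2^j)\big)=\cO(m\log(2+\ell/m))$. Concatenation follows the same recursion from the bottom up.
\end{proof}

The analysis of the sums is the classical one for merging sorted lists \cite{BT}.

\begin{proposition}\label{prop:sum}
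Line~\ref{line:sum} takes $\cO(K\log K)$ time over all vertices.
\end{proposition}

\begin{proof}
To add $h=\mu_w$ to the sum $f$ for the earlier siblings of $w$, cut $f$ at the junctions of $h$, add the appropriate piece of $h$ to each part, and concatenate. Let $K'$ be the sum of $K_u$ over these siblings $u$. Then $K'\ge K_w$ by the choice of the first child. By \eqref{eq:count} and Lemma~\ref{lem:ds}, the addition costs
\[
\cO\Big(K_w\log\Big(2+\frac{K'}{K_w}\Big)\Big)=\cO\Big(K_w\log\frac{K'+K_w}{K_w}\Big).
\]
Charge $(k_u+1)\log((K'+K_w)/K_w)$ to each $u\in T_w$. If $u$ is next charged as a member of $T_{\bar w}$, then $K_{\bar w}\ge K'+K_w$. So the charges to $u$ telescope to at most $(k_u+1)\log K$. Adding $\frac12Q_{vv}x^2+c_vx$ takes $\cO(1)$ time.
\end{proof}

\begin{proposition}\label{prop:transform}
Lines~\ref{line:blocks}--\ref{line:merge} compute the chain of $\mu_v$, and take $\cO(K\log K)$ time over all vertices. In total they modify lists $\cO(K)$ times and discard $\cO(K)$ pieces.
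\end{proposition}

\begin{proof}
By Lemma~\ref{lem:survive}, three consecutive surviving arcs of a cell have $0\in\Theta$, and hence a positive threshold. So there are at most $2(k_v+1)+3d_v$ critical arcs, and $\cO(b_v)$ blocks, where $b_v=1+k_v+d_v$. By \eqref{eq:count}, $\sum_vb_v=\cO(K)$. Line~\ref{line:blocks} takes $\cO(b_v\log K)$ time.

With each block associate the function that describes $g_v$ on it, extended by continuity to its closure and by $+\infty$ elsewhere. Since $g_v$ is lower semicontinuous, it is the minimum of these functions. Hence their transforms are finite, and $\mu_v$ is the minimum of the transforms. For a knot or a critical arc, the transform has at most three pieces: an affine piece for each finite endpoint, and $\cL q$ if the quadratic $q$ is strictly convex. For a run, the transform is given by Lemma~\ref{lem:run}. We apply $\cL$ by Lemma~\ref{lem:ds}(a) and then attach the two affine pieces. Thus line~\ref{line:transform} takes $\cO(b_v\log K)$ time.

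For line~\ref{line:merge}, let $f$ be the minimum of the transforms merged so far, and let $h$ be the next transform. Some point $\xi$ lies weakly to the right of the earlier blocks and weakly to the left of the new one. Then $f(s)+\xi s$ is nondecreasing and $h(s)+\xi s$ is nonincreasing, so $f-h$ is nondecreasing. Let $s^*=\inf\{s:f(s)\ge h(s)\}$. The concave function $\min\{f,h\}$ equals $f$ to the left of $s^*$ and $h$ to the right. The cases $s^*=\pm\infty$, in which one list is discarded entirely, are recognized from the first and last pieces.

Otherwise, note that $s\ge s^*$ if and only if $f(s)\ge h(s)$, which can be tested in $\cO(\log K)$ time. Test the junctions of $f$ from the right until one is less than $s^*$, and those of $h$ from the left until one is at least $s^*$. (Stop also if the junctions run out.) All but at most two of these tests identify a new piece to be discarded. The point $s^*$ is the junction of the last remaining piece of $f$ and the first remaining piece of $h$. Split off the discarded pieces and concatenate, omitting an empty or repeated piece at the seam.

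Sums do not increase the total number of pieces in the current lists, and the other steps at $v$ create $\cO(b_v)$ pieces. So $\cO(K)$ pieces are discarded overall, and there are $\cO(K)$ tests.

It remains to check that no roots are extracted. The only pieces not obtained by rational operations are the affine pieces $g_v(r)-sr$, where $r$ is a junction inside a cell. We represent such a piece by the pair of quadratics defining $r$, so that Remark~\ref{rem:tests} covers all tests involving it. No operation of Lemma~\ref{lem:ds}(a) is applied to it. By Lemma~\ref{lem:survive}(i) it is not a piece of $\mu_v$, so it has been discarded when line~\ref{line:merge} ends.
\end{proof}

\subsection{Recovering a solution in linear memory}\label{sec:recover}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:sum} and~\ref{prop:transform}, we obtain $G_\rho$ in $\cO(K\log K)$ time. The chains held at any moment belong to disjoint subtrees, so they occupy $\cO(K)$ memory. The two outermost pieces of $g_\rho$ show whether it is unbounded below. If it is not, it attains its minimum, and we may assume that it is not constant. The closed set of its minimizers then has a boundary point. The derivative of $g_\rho$ vanishes at any minimizer inside a cell, so this point is a knot or the stationary point of a strictly convex piece. We find $x_\rho$ by evaluating these $\cO(K)$ candidates.

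Suppose that $x_u$ is known and $v$ is a child of $u$. Where $\mu_v$ is differentiable, the minimizer of $g_v(x)-sx$ is $-\mu_v'(s)$. Letting $s\downarrow x_u$ and using lower semicontinuity shows that $x_v=-\mu_v'(x_u+)$ is optimal given $x_u$. So it suffices to regenerate the chains $\mu_v$ from the root downward. We do so by undoing the computation.

For lines~\ref{line:blocks}--\ref{line:merge}, record every modification of a list and every discarded piece. By Proposition~\ref{prop:transform} the records take $\cO(K)$ memory, and the modifications can be reversed in $\cO(K\log K)$ time.

To undo sums without storing the summands, label each junction with a vertex, and add the largest label to each summary. In lines~\ref{line:blocks}--\ref{line:merge}, a junction inside a run keeps its label. New junctions receive label $v$, and removed labels are recorded. In a sum $f+h$ with $h=\mu_w$, junctions keep their labels, and a junction common to both summands keeps its label from $f$ if it remains a junction. We record the first piece of $h$ and, for each common junction, its adjacent pieces and labels in both summands. By \eqref{eq:count}, this takes $\cO(K)$ memory in total.

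By induction, all labels of $\mu_w$ lie in $T_w$. By the postorder numbering they exceed all labels of $f$. We can therefore find the unrecorded junctions of $h$ in the tree of $f+h$, by entering only nodes whose largest label lies in $T_w$. Let $\ell=|f+h|$ and $m=|h|$. An AVL node of height $j$ has at least $(3/2)^j$ leaves, so the search takes time
\[
\cO\Big(\sum_{j\ge0}\min\{m,(2/3)^j\ell\}\Big)=\cO(m\log(2+\ell/m)).
\]
At each junction found, the difference of the adjacent pieces of $f+h$ equals the difference of the adjacent pieces of $h$. Merging these differences with the recorded ones and taking partial sums reconstructs $h$. We then recover $f$ by cutting $f+h$ at the junctions of $h$, subtracting, and concatenating, and we restore the recorded labels. Undoing a sum thus obeys the same time bound as forming it.
\end{proof}

\section{General Graphs: Convexification}\label{sec:hull}

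In this section $Q$ is a Stieltjes matrix and $\cG$ is arbitrary. Let
\[
X_+=\big\{(x,z,t)\in\R_+^n\times\{0,1\}^n\times\R:\ t\ge x^\top Qx,\ x_i(1-z_i)=0\text{ for }i\in[n]\big\}.
\]
Introduce $n\times n$ matrices $Y,W,Z$, standing for $xx^\top$, $xz^\top$ and $zz^\top$, and consider the system
\begin{subequations}\label{eq:sdp}
\begin{align}
&\begin{pmatrix}Y&W\\W^\top&Z\end{pmatrix}\succeq0,\qquad t\ge\langle Q,Y\rangle,\qquad x\ge0,\qquad 0\le z\le1,\\
&Z_{jj}=z_j,\qquad W_{jj}=x_j,\qquad W_{jk}\le x_j\qquad(j,k\in[n]).
\end{align}
\end{subequations}
Relaxations of this kind are standard: \eqref{eq:sdp} combines Shor's relaxation with the linearized products $x_j(1-z_k)\ge0$. Closely related systems are studied for two switching variables in \cite{AB}, and for submodular box-constrained problems in \cite{BNW}. We show that \eqref{eq:sdp} is exact in every dimension.

\begin{theorem}\label{thm:hull}
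If $Q$ is a Stieltjes matrix, then the projection of \eqref{eq:sdp} onto $(x,z,t)$ is $\clconv(X_+)$.
\end{theorem}

The proof certifies the inequalities given by Edmonds' greedy rule \cite{Edmonds} for the submodular value function studied in \cite{AG,HGP}. Fix $c\in\R^n$ and let $F(x)=\frac12x^\top Qx+c^\top x$. Let $x^k$ be the unique minimizer of $F$ over nonnegative vectors supported on $[k]$, with $x^0=0$. Put $\gamma_k=F(x^{k-1})-F(x^k)$.

\begin{lemma}\label{lem:greedy}
Every solution of \eqref{eq:sdp} satisfies $\frac12t+c^\top x+\gamma^\top z\ge0$.
\end{lemma}

\begin{proof}
Let $\delta^k=x^k-x^{k-1}$ and $\lambda^k=Qx^k+c$. The optimality conditions give $\lambda_j^k\ge0$ for $j\le k$, and $\lambda_j^k=0$ whenever $x_j^k>0$. Since the off-diagonal entries of $Q$ are nonpositive,
\[
F(x^{k-1}\wedge x^k)+F(x^{k-1}\vee x^k)\le F(x^{k-1})+F(x^k),
\]
where $\wedge$ and $\vee$ are the entrywise minimum and maximum. The two vectors on the left are feasible for problems $k-1$ and $k$, respectively. Uniqueness of the minimizers gives $\delta^k\ge0$. We deduce two facts.

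First, the matrix $\Delta$ with columns $\delta^1,\dots,\delta^n$ satisfies
\begin{equation}\label{eq:orth}
\Delta^\top Q\Delta=2\operatorname{Diag}(\gamma).
\end{equation}
Indeed, $Q\delta^k=\lambda^k-\lambda^{k-1}$ vanishes on the support of $x^{k-1}$, which contains the support of $\delta^i$ for all $i<k$. Also $(\lambda^k)^\top\delta^k=0$, so expanding $F$ around $x^k$ gives $\gamma_k=\frac12(\delta^k)^\top Q\delta^k$.

Second,
\begin{equation}\label{eq:sign}
(Q\delta^k)_j\le0\qquad\text{for all }j\ne k.
\end{equation}
If $x_j^k=0$, then $\delta_j^k=0$, and the claim follows from $\delta^k\ge0$ and the signs of $Q$. Otherwise $j<k$ and $(Q\delta^k)_j=-\lambda_j^{k-1}\le0$.

Now take the inner product of the block matrix in \eqref{eq:sdp} with $\frac12(I,\,-\Delta)^\top Q\,(I,\,-\Delta)\succeq0$. Using \eqref{eq:orth} and then \eqref{eq:sign}, we obtain
\[
0\le\tfrac12\langle Q,Y\rangle-\sum_{j,k}(Q\delta^k)_jW_{jk}+\gamma^\top z
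\le\tfrac12t-\sum_{j,k}(Q\delta^k)_jx_j+\gamma^\top z.
\]
Finally, $\sum_kQ\delta^k=\lambda^n-c$ and $(\lambda^n)^\top x\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
The projection is convex and contains $X_+$. It is closed because $Q\succ0$, so that $Y,W,Z$ are bounded whenever $t$ is. Hence it contains $\clconv(X_+)$.

Conversely, $\clconv(X_+)$ is the epigraph of a closed proper convex function, which is the supremum of its affine minorants. So it suffices to show that each inequality $a^\top z+c^\top x+\frac12t\ge\zeta$ that is valid for $X_+$ holds at any given solution of \eqref{eq:sdp}. Relabel the indices so that this solution has $z_1\ge\dots\ge z_n$, and put $z_0=1$ and $z_{n+1}=0$. Lemma~\ref{lem:greedy}, applied with this order, gives
\[
a^\top z+c^\top x+\tfrac12t\ge(a-\gamma)^\top z=\sum_{k=0}^n(z_k-z_{k+1})\Big(F(x^k)+\sum_{i\le k}a_i\Big).
\]
The right side is a convex combination of objective values of points of $X_+$, so it is at least $\zeta$.
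\end{proof}

We recall that the inverse of a Stieltjes matrix is entrywise nonnegative, and entrywise positive if its support graph is connected \cite[Chapter 6]{BP}.

\begin{corollary}
If $Q$ is a Stieltjes matrix and $c\le0$, then the optimal value of \eqref{eq:miqo} is the minimum of $a^\top z+c^\top x+\frac12t$ over \eqref{eq:sdp}. In particular, this applies to \eqref{eq:gmrf} with $y\ge0$ on any graph.
\end{corollary}

\begin{proof}
For each support $S$, the minimizer $-Q_S^{-1}c_S$ is nonnegative.
\end{proof}

We do not know whether every Stieltjes matrix admits a compact description without the constraint $x\ge0$.

\section{A Matching Lower Bound}\label{sec:lower}

An \emph{algebraic computation tree} may use arbitrary real constants, the operations $+,-,\times,\div,\sqrt{\ \cdot\ }$, and sign tests. Its depth is its worst-case number of operations. Ben-Or \cite{BenOr} proved that a tree deciding membership in a subset of $\R^m$ with $N$ connected components has depth at least $C_1\log N-C_2m$, where $C_1,C_2>0$ are absolute constants. Algorithm~\ref{alg:main} belongs to this model.

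\begin{theorem}\label{thm:lower}
Let $Q\succ0$ be any matrix whose support graph is a tree on $n$ vertices. There is a vector $a>0$ such that every algebraic computation tree that computes the optimal value of \eqref{eq:miqo} from the input $c\in\R^n$ has depth $\Omega(n\log n)$. The implied constant is absolute.
\end{theorem}

Thus unlimited preprocessing of $Q$ and $a$ does not help. The bound also applies to finding an optimal solution, since its value can be computed in $\cO(n)$ time.

\begin{proof}
We use half of the variables to create many tied solutions, and the other half to perform searches among them. Change the signs of variables so that $Q$ is a Stieltjes matrix. Number the vertices so that every set $[k]$ is connected in $\cG$, and let $m=\lfloor n/2\rfloor$.

Let $F(w)=\frac12w^\top Qw-\mathbf 1^\top w$, and define $x^k$, $\delta^k$ and $\gamma_k$ as in Section~\ref{sec:hull}. The minimizer of $F$ over vectors supported on any given set is nonnegative, so the sign constraints used there are redundant. The restriction of $Q\delta^k$ to $[k]$ vanishes except in entry $k$, which is $1-(Qx^{k-1})_k\ge1$. Since $Q_{[k]}^{-1}$ is entrywise positive, $\delta^k$ is positive on $[k]$. Hence $\gamma_k>0$, and
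\begin{equation}\label{eq:levels}
x_j^m<x_j^{m+1}<\dots<x_j^n\qquad\text{for every }j\in[m].
\end{equation}

Put $a_k=\gamma_k$ for $k>m$. Consider
\[
\Psi(w,z)=F(w)+\sum_{k>m}a_kz_k
\]
over $w\in\R^n$ and binary $z_{m+1},\dots,z_n$ with $w_k(1-z_k)=0$ for $k>m$. For each $z$ there is a unique minimizer $w(z)$, and it is nonnegative. Apply Lemma~\ref{lem:greedy} to the corresponding point of $X_+$ with $z_1=\dots=z_m=1$. This gives $\Psi\ge-\sum_{k\le m}\gamma_k=F(x^m)$. For every $k\ge m$, equality holds at $w=x^k$, with $z_i=1$ exactly when $i\le k$.

For $j\in[m]$, the numbers in \eqref{eq:levels} divide $\R$ into $n-m+2$ open intervals. Choose in each interval a point different from all of the finitely many numbers $w_j(z)$. Let $\Gamma\subset\R^m$ be the product of these $m$ sets of points. For $y\in\Gamma$ and $j\in[m]$, strict convexity implies that the minimum of $\Psi$ subject to $w_j=y_j$ exceeds $F(x^m)$. Choose $\varepsilon>0$ such that all these finitely many minima are at least $F(x^m)+m\varepsilon$. Put $a_1=\dots=a_m=\varepsilon$.

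Given $y\in\R^m$, pad it with zeros to length $n$, and let $\zeta(y)$ be the optimal value of \eqref{eq:miqo} for $c=Qy-\mathbf 1$. With $w=x+y$ we have $\frac12x^\top Qx+c^\top x=F(w)-F(y)$. Therefore
\[
\zeta(y)+F(y)=\min_{w,z}\Big\{\Psi(w,z)+\varepsilon\,\big|\{j\in[m]:w_j\ne y_j\}\big|\Big\}.
\]
Let $U$ be the set of $y\in\R^m$ for which this value equals $F(x^m)+m\varepsilon$. The choice of $\varepsilon$ gives $\Gamma\subseteq U$. If $y_j=x_j^k$ for some $j\le m\le k$, then $w=x^k$ gives a value of at most $F(x^m)+(m-1)\varepsilon$, so $y\notin U$. Any two points of $\Gamma$ are strictly separated by one of these hyperplanes. Hence $U$ has at least $(n-m+2)^m$ connected components.

Since $c$ and $F(y)$ can be computed from $y$ in $\cO(n)$ operations, a tree of depth $h$ for the optimal value yields a tree of depth $h+\cO(n)$ for membership in $U$. Ben-Or's theorem gives $h\ge C_1m\log(n-m+2)-\cO(n)=\Omega(n\log n)$.
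\end{proof}

\end{document}
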